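\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathcal A}
\newcommand{\Osc}{\mathcal O}\newcommand{\ot}{\otimes}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\Web}{\mathbf{Web}}\newcommand{\ERep}{\mathbf{ExtRep}}
\newcommand{\m}{\mathsf m}\newcommand{\s}{\mathsf s}
\newcommand{\e}{\mathsf e}\newcommand{\f}{\mathsf f}
\newcommand{\Sp}{\mathsf S}\newcommand{\Mg}{\mathsf M}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
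\newcommand{\id}{\mathrm{id}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\wt}{wt}
\tikzset{web/.style={baseline=(current bounding box.center),scale=.5,very thick,font=\scriptsize}}

\begin{document}
\title{Integral Type $C$ Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a $\Z[q,q^{-1}]$-linear ribbon category of webs by generators and relations. We prove that, after base change to any commutative ring, it is equivalent to the category of tensor products of quantum exterior powers of the vector representation of $U_q(\spn)$. Over a field it therefore describes all tilting modules, with no restriction on the characteristic, on $q$, or on $n$. This extends the type $C$ web theorem of Bodish, Elias, Rose and Tatham from $\C(q)$ to every ground ring.
\end{abstract}
\maketitle

\section{Introduction}

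Kuperberg \cite{Kup} described the representation categories of the rank two quantum groups by generators and relations, and asked for such descriptions in higher rank. Over $\C(q)$, this was achieved in type $A$ by Cautis--Kamnitzer--Morrison \cite{CKM}, in type $C$ by Bodish--Elias--Rose--Tatham \cite{BERT}, and in type $B$ by Bodish--Elias--Rose \cite{BER}. In type $A$ more is known. Elias \cite{Eli} proved that the presentation holds over $\Z[q,q^{-1}]$, so it describes tilting modules in every characteristic and at every root of unity.

The type $C_n$ relations of \cite{BERT} make sense only when $[1],\dots,[n]$ are invertible. As its authors observe, this restriction is forced if strands are labeled by fundamental representations, because otherwise these are not all tilting. Here we label strands by quantum exterior powers instead, and remove all hypotheses on the ground ring.

\subsection{Statement of results}

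Fix $n\ge1$, and put $\A=\Z[q,q^{-1}]$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$. Diagrams are read upwards, and $g^*$ denotes the rotation of $g$ by $180^\circ$.

\begin{defn}\label{def:web}
Let $\Web_\A$ be the $\A$-linear ribbon category with the following presentation. The objects are generated by self-dual objects $k\ge1$, so strands are unoriented. Besides the cups $\cup_k$, caps $\cap_k$ and crossings $\beta_{a,b}$, the generating morphisms are the \emph{merges} and \emph{tags}
\[
\m_{a,b}=
\begin{tikzpicture}[web]
\draw (0,0) node[below]{$a$} to[out=90,in=210] (.5,.75);
\draw (1,0) node[below]{$b$} to[out=90,in=330] (.5,.75);
\draw (.5,.75)--(.5,1.5) node[above]{$a{+}b$};
\end{tikzpicture}
\colon a\ot b\to a+b,
\qquad
\tau_k=
\begin{tikzpicture}[web]
\draw (0,0)--(0,1.2) node[above]{$2k$};
\fill (0,0) circle (.18);
\end{tikzpicture}
\colon 0\to 2k .
\]
Here $0$ is the unit object, and $\m_{a,0}$, $\m_{0,a}$, $\tau_0$ are identities. In $\beta_{a,b}$ the strand starting on the left passes over. Define the \emph{splits} $\s_{a,b}=\m_{b,a}^*$, and put $\e^{(k)}=\m_{2k,a}(\tau_k\ot\id_a)$ and $\f^{(k)}=(\e^{(k)})^*$. The relations are
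\begin{subequations}
\begin{align}
\m_{a+b,c}(\m_{a,b}\ot\id_c)&=\m_{a,b+c}(\id_a\ot\m_{b,c}),\label{r:assoc}\\
\s_{c,d}\,\m_{a,b}&=\sum(-q)^{a_2b_1}(\m_{a_1,b_1}\ot\m_{a_2,b_2})(\id\ot\beta_{a_2,b_1}\ot\id)(\s_{a_1,a_2}\ot\s_{b_1,b_2}),\label{r:bialg}\\
\m_{2k,a}(\tau_k\ot\id_a)&=\m_{a,2k}(\id_a\ot\tau_k),\label{r:slide}\\
\e^{(k)}\tau_l&=q^{kl}\qb{k+l}{k}\tau_{k+l},\label{r:prod}\\
\s_{a,b}\,\tau_k&=\sum q^{2st}(\e^{(s)}\ot\e^{(t)})\cup_u,\label{r:split}\\
\m_{k,k}\cup_k&=c_k\tau_k,\qquad c_k:=\sum_{j=0}^kq^{j(2n+2+k-j)}\qb kj,\label{r:lolli}\\
\tau_k^*\tau_k&=(-q^{-n-1})^k\qb nk,\label{r:bell}\\
\id_k&=0\quad\text{for }k>2n.\label{r:zero}
\end{align}
\end{subequations}
The sum in \eqref{r:bialg} is over nonnegative integers with $a_1+a_2=a$, $b_1+b_2=b$, $a_1+b_1=c$ and $a_2+b_2=d$. The sum in \eqref{r:split} is over $s,u,t\ge0$ with $2s+u=a$ and $u+2t=b$. For a commutative $\A$-algebra $R$, put $\Web_R=R\ot_\A\Web_\A$.
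\end{defn}

\begin{rem}
By \eqref{r:zero} the presentation is finite, and $\tau_k=0$ for $k>n$. Relation \eqref{r:split} is still imposed for such $k$. For example, when $n=1$ it gives $\id_2=-q^2\tau_1\tau_1^*$, and one recovers the Temperley--Lieb category with circle value $-q^2-q^{-2}$.
\end{rem}

\begin{defn}
Let $U_R$ be the base change to $R$ of Lusztig's divided power form of $U_q(\spn)$, and let $\Lambda_R^k$ be the $k$th quantum exterior power of the vector representation (\S\ref{ss:ext}). Let $\ERep_R$ be the full subcategory of $U_R$-modules on the objects $\Lambda_R^\ba=\Lambda_R^{a_1}\ot\cdots\ot\Lambda_R^{a_r}$.
\end{defn}

\begin{thm}\label{thm:main}
For every commutative $\A$-algebra $R$ there is an equivalence of $R$-linear ribbon categories
\[
\Phi_R\colon\Web_R\to\ERep_R,\qquad k\mapsto\Lambda_R^k .
\]
Moreover, $\Hom_{\Web_R}(0,a_1\ot\cdots\ot a_r)$ is a free $R$-module. A basis is given by any choice of one reduced chord web for each $(n+1)$-avoiding graph of degree $(a_1,\dots,a_r)$, as defined in \S\ref{ss:graphs}.
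\end{thm}

Bending strands turns this into a basis of every morphism space.

\begin{cor}\label{cor:tilt}
For every field $\F$ and every $q\in\F^\times$, the additive Karoubi envelope of $\Web_\F$ is equivalent, as a ribbon category, to the category of all tilting $U_\F$-modules.
\end{cor}

\subsection{The goal of this paper}

Our aim is a direct proof of Theorem \ref{thm:main}, which uses neither Brauer--Schur--Weyl duality nor Howe duality. Two further consequences are recorded in \S\ref{ss:conseq}. The kernel of the quantized Brauer category acting on tensor space is generated, over any ring, by one explicit quantum Pfaffian. Also, the original presentation of \cite{BERT} is valid over every ring in which $[n]!$ is invertible, as was predicted there. We do not claim that our relations are independent, and we do not treat other Lie types.

Section \ref{sec:back} collects the results that we quote and discusses earlier work. Section \ref{sec:diag} develops the diagrammatics. The proof is outlined in \S\ref{sec:outline} and carried out in \S\ref{sec:proofs}.

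\section{Background}\label{sec:back}

\subsection{Quantum groups in type $C$}

We follow \cite{Jan,Lus}. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=2\epsilon_n$, with $(\epsilon_i,\epsilon_j)=\delta_{ij}$. The fundamental weights are $\varpi_k=\epsilon_1+\dots+\epsilon_k$. The coproduct is $E_i\mapsto E_i\ot1+K_i\ot E_i$ and $F_i\mapsto F_i\ot K_i^{-1}+1\ot F_i$. All modules are graded by weights and of type I, and morphisms preserve weights. A module without a subscript is taken over $\A$.

Write $\bar p=2n+1-p$. The vector representation $V$ has a basis $v_1,\dots,v_{2n}$, with $\wt v_i=\epsilon_i=-\wt v_{\bar i}$ for $i\le n$. For $i<n$, $F_i$ sends $v_i\mapsto v_{i+1}$ and $v_{\overline{i+1}}\mapsto v_{\bar i}$, while $F_n$ sends $v_n\mapsto v_{\bar n}$. The other basis vectors are killed, and $E_i$ acts by the transposed matrix.

We use the braiding $\beta$ of \cite[Ch.~7]{Jan}, which is inverse to the one in \cite{BERT}. It is defined over $\A$ \cite[Chs.~24, 32]{Lus}, and it is triangular:
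\begin{equation}\label{eq:tri}
\beta(v_p\ot v_{p'})\in q^{-(\wt v_p,\wt v_{p'})}\,v_{p'}\ot v_p+\sum_{p''>p'}v_{p''}\ot V .
\end{equation}
Over $\Q(q)$ it acts by $q^{-1}$, $-q$ and $-q^{2n+1}$ on the summands of $V\ot V$ of highest weights $2\varpi_1$, $\varpi_2$ and $0$. The middle summand is absent if $n=1$.

We use the Snyder--Tingley pivotal structure \cite{ST}, as in \cite[\S2.2]{BERT}. Let $\cup_1\in V\ot V$ be the invariant vector in which $v_1\ot v_{\bar1}$ has coefficient $1$. Every $v_p\ot v_{\bar p}$ has a unit coefficient in it, so it has an inverse pairing $\cap_1$ over $\A$. This self-duality is \emph{symmetric}, meaning that its Frobenius--Schur indicator is $+1$. Symmetrically self-dual objects may be drawn as unoriented strands \cite{Sel}. We have
\begin{equation}\label{eq:circle}
\cap_1\cup_1=1-[2n+1]=-[n](q^{n+1}+q^{-n-1}).
\end{equation}

\subsection{Exterior powers and tilting modules}\label{ss:ext}

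Following Bodish--Tubbenhauer \cite{BT1}, let $\Lambda=\bigoplus_k\Lambda^k$ be the $\A$-algebra generated by $V$ with the relations
\begin{equation}\label{eq:ext}
\begin{gathered}
v_p^2=0,\qquad v_{p'}v_p=-q\,v_pv_{p'}\quad(p<p',\ p'\ne\bar p),\\
v_{\bar i}v_i=-q^2v_iv_{\bar i}+(1-q^2)\sum_{i<j\le n}(-q)^{j-i}v_jv_{\bar j}\quad(i\le n).
\end{gathered}
\end{equation}
Over $\Q(q)$ these relations span the summand of $V\ot V$ of highest weight $2\varpi_1$, so $\Lambda$ is a $U_\A$-module algebra. We quote the following facts.
\begin{itemize}
\item The monomials $v_{p_1}\cdots v_{p_k}$ with $p_1<\dots<p_k$ form a basis of $\Lambda^k$ \cite[\S2]{BT1}.
\item Over any field $\F$ and for any $q\in\F^\times$, the module $\Lambda^k_\F$ is tilting: it has a Weyl filtration and a dual Weyl filtration \cite[main theorem, part (c)]{BT1}.
\item Tensor products and summands of tilting modules are tilting, and the indecomposable ones are classified by their highest weights \cite{And,Par,Kan}, \cite[Ch.~27]{Lus}.
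\end{itemize}

For $\ba\in\N^r$, let $\Osc(\ba)$ be the set of sequences of partitions with at most $n$ rows
\[
\emptyset=\mu^0\subseteq\lambda^1\supseteq\mu^1\subseteq\lambda^2\supseteq\cdots\subseteq\lambda^r\supseteq\mu^r=\emptyset
\]
in which $\lambda^i/\mu^{i-1}$ and $\lambda^i/\mu^i$ are vertical strips with $a_i$ boxes in total.

\begin{lem}\label{lem:upper}
For any field $\F$ and any $q\in\F^\times$, we have $\dim\Hom_{U_\F}(\F,\Lambda_\F^\ba)\le|\Osc(\ba)|$.
\end{lem}

\begin{proof}
A dual Weyl module with nonzero highest weight has no invariants. So the dimension is at most the coefficient of the Weyl character $\chi_\emptyset$ in $\operatorname{ch}\Lambda^\ba$. This coefficient is $|\Osc(\ba)|$ by the symplectic Pieri rule (see \cite{Oka}):
\[
\chi_\mu\cdot\sum_kt^k\operatorname{ch}\Lambda^k=\sum_{\lambda,\nu}t^{|\lambda/\mu|+|\lambda/\nu|}\chi_\nu .
\]
Here $\lambda$ has at most $n$ rows, and $\lambda/\mu$ and $\lambda/\nu$ are vertical strips. To obtain this rule, multiply the Weyl numerator by $\prod_i(1+te^{\epsilon_i})$ and then by $\prod_i(1+te^{-\epsilon_i})$, using the type $A$ Pieri rule each time. The terms with $\nu_n=-1$ lie on a wall and vanish.
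\end{proof}

\subsection{Other diagrammatic categories}

The closest earlier work is \cite{BERT}. It proves an equivalence over $\C(q)$, and announces for a sequel a double ladder basis and an equivalence over $\Bbbk=\A[1/[n]!]$. We have not seen that sequel. For $n=2$ and $[2]\neq0$, Bodish \cite{Bod} proved that webs describe tilting modules. Fullness of the Birman--Murakami--Wenzl action on $V^{\ot r}$ over any ring is due to Hu \cite{Hu}. These results do not present all tilting modules when $[n]!=0$. The analogous integral problem in type $B$ is raised in \cite{BER}.

At $q=1$, Adamovich--Rybnikov \cite{AR} proved skew Howe duality in positive characteristic. Bodish--Tubbenhauer \cite{BT2} used it to present orthogonal tilting modules in characteristic other than two. Shen--Song--Wang \cite{SSW} give integral bases for thick Brauer categories of orthogonal type, also at $q=1$. The quantum webs of Sartori--Tubbenhauer \cite{SaT}, which include univalent vertices, describe coideal subalgebras rather than $U_q(\spn)$.

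We borrow several ideas. Presenting webs by thick crossings and a merge--split relation comes from type $A$ \cite{BEEO,Bru}. Up to normalization, $\e^{(k)}$ and $\f^{(k)}$ are the divided powers in the $U_\A(\mathfrak{sl}_2)$-action of \cite{BT1}. Our fullness proof is a form of the light ladder construction of \cite{Eli,Bod}. Rewriting mutually crossing strands by a Pfaffian is the method of Rubey--Westbury \cite{RW} and of \cite{BERT}, and term orders with this effect appear in \cite{JW}.

\section{Expanded diagrammatics}\label{sec:diag}

\subsection{An algebra of webs}\label{ss:alg}

This subsection uses only \eqref{r:assoc}--\eqref{r:slide} and \eqref{r:zero}. It therefore applies in any ribbon category with morphisms satisfying those relations.

Put $\Psi_{a,b}=(-q)^{ab}\beta_{a,b}$, and let $H=\bigoplus_{k=0}^{2n}k$ in the additive envelope. Merges make $H$ an algebra and splits make it a coalgebra. Both preserve the total label, so they commute with $\Psi$. Hence $H^{\ot r}$ is an associative algebra: place two elements side by side, use $\Psi$ to bring their $i$th factors together for each $i$, and merge. Relation \eqref{r:bialg} says that $\s\colon H\to H\ot H$ is an algebra homomorphism.

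It follows that
\[
P_r=\Hom(0,H^{\ot r})=\bigoplus_{\ba\in\N^r}\Hom(0,a_1\ot\cdots\ot a_r)
\]
is an $\N^r$-graded algebra. We call the $r$ tensor positions \emph{slots}. Inserting an empty slot is an algebra homomorphism, and so is the map $\Sp_i\colon P_r\to P_{r+1}$ that splits slot $i$. The map $\Mg_i\colon P_r\to P_{r-1}$ that merges slots $i$ and $i+1$ satisfies
\begin{equation}\label{eq:merge}
\Mg_i(YZ)=\Mg_i(Y)\Mg_i(Z)\quad\text{if $Y$ has degree $0$ in slot $i+1$, or $Z$ has degree $0$ in slot $i$.}
\end{equation}
Indeed, in that case these two slots do not cross each other in $YZ$.

For $i<j$, let $x_{ij}^{(k)}\in P_r$ be the cup $\cup_k$ with its ends in slots $i$ and $j$. Let $x_{ii}^{(k)}$ be the tag $\tau_k$ in slot $i$. We call these elements \emph{chords}, and we omit the superscript $(1)$.

\begin{lem}\label{lem:chords}
\begin{enumerate}
\item If $Y\in P_r$ has degree $\bb$, then $Yx_{ii}^{(k)}=q^{2k(\sum_{h>i}b_h-\sum_{h<i}b_h)}x_{ii}^{(k)}Y$.
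\item If $j<i'$ or $i<i'\le j'<j$, then $x_{ij}^{(k)}$ and $x_{i'j'}^{(l)}$ commute up to a power of $q$.
\item For $x_{12}^{(k)}\in P_2$,
\[
\Sp_1x_{12}^{(k)}=\sum_{a+b=k}q^{-2ab}x_{23}^{(b)}x_{13}^{(a)},\qquad
\Sp_2x_{12}^{(k)}=\sum_{a+b=k}q^{-2ab}x_{13}^{(b)}x_{12}^{(a)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Tags and whole cups slide past strands, leaving only the scalars in $\Psi$. Thus $x_{ii}^{(k)}Y$ and $Yx_{ii}^{(k)}$ are obtained by applying $\e^{(k)}$ to slot $i$ of $Y$ and multiplying by $q^{2k\sum_{h<i}b_h}$ and $q^{2k\sum_{h>i}b_h}$ respectively. For the second product we use \eqref{r:slide}. This proves (1). In (2), both products are powers of $q$ times the crossingless diagram.

In (3), each product on the right is $q^{2ab}$ times a pair of nested cups with two adjacent ends merged. Sliding the merge around the cups turns it into the split on the left.
\end{proof}

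In this notation, relation \eqref{r:split} reads
\begin{equation}\label{eq:tagsplit}
\Sp_1x_{11}^{(k)}=\sum_{s+u+t=k}q^{2st}x_{11}^{(s)}x_{12}^{(u)}x_{22}^{(t)} .
\end{equation}

\subsection{Chord webs and graphs}\label{ss:graphs}

A \emph{graph} $G$ is a finite multiset of \emph{edges} $(i,j)$ with $1\le i\le j\le r$. Its \emph{degree} is the vector of valences, where a loop counts twice. A \emph{chord web} is a product $x_{\gamma_1}^{(k_1)}\cdots x_{\gamma_N}^{(k_N)}$ in $P_r$. Its graph is $\sum_\nu k_\nu\gamma_\nu$, and has the same degree as the web. The chord web is \emph{reduced} if the edges $\gamma_\nu$ are distinct.

Edges $(i,j)$ and $(i',j')$ \emph{cross} if $i\le i'\le j\le j'$ or $i'\le i\le j'\le j$. In particular, two copies of one edge cross. A \emph{clique} is a graph whose edges cross pairwise. A graph is \emph{$(n+1)$-avoiding} if it contains no clique with $n+1$ edges, counted with multiplicity. For perfect matchings this is the notion used in \cite{BERT}.

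The \emph{length} of a graph is the sum of $\sqrt{j-i}$ over its edges $(i,j)$. The length of a chord web is that of its graph.

\begin{lem}\label{lem:clique}
A clique is strictly longer than every other graph of the same degree.
\end{lem}

\begin{proof}
Two edges that do not cross are either $(a,b),(c,d)$ with $a\le b<c\le d$, or $(a,d),(b,c)$ with $a<b\le c<d$. Replacing them by $(a,c),(b,d)$ preserves the degree. It increases the length, because the square root is strictly increasing and strictly concave. So every longest graph of a given degree is a clique.

List the edges $(i_\nu,j_\nu)$ of a clique lexicographically. Then $i_1\le\dots\le i_k\le j_1\le\dots\le j_k$, so the clique is determined by its degree.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

\subsection{Step 1: Construct the functor}
The algebra $\Lambda$ is a self-dual bialgebra for the braiding $\Psi$, and the tags are the divided powers of a central invariant element of $\Lambda^2$. All relations follow from one Leibniz rule (\S\ref{ss:functor}).

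\subsection{Step 2: Prove fullness by leading terms}
To each element of $\Osc(\ba)$ we attach a web. The images of these webs have distinct leading terms with unit coefficients. By Lemma \ref{lem:upper}, they form a basis of the invariants over every ring (\S\ref{ss:full}).

\subsection{Step 3: Straighten chord webs}
Splitting the tag relations gives commutation rules for all chords, modulo shorter webs (\S\ref{ss:straight}). These rules show that chord webs span (\S\ref{ss:span}). Splitting the relations $\tau_k=0$ for $k>n$ then removes large cliques, leaving at most $|\Osc(\ba)|$ webs (\S\ref{ss:avoid}). This step involves no division except by units of $\A$.

\subsection{An additional remark}
Crossings can be written in terms of merges and splits (Lemma \ref{lem:gen}). So Definition \ref{def:web} can be recast as a presentation of a pivotal category, as in Kuperberg's formulation. One substitutes these expressions, and adds the framed Reidemeister moves and the moves that slide a strand past a vertex. We have not looked for a shorter list of planar relations.

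\section{The proofs}\label{sec:proofs}

\subsection{The functor}\label{ss:functor}

Let $\m$ be the product of $\Lambda$, and make $\Lambda^{\ot r}$ an algebra using $\Psi$ as in \S\ref{ss:alg}. The relations \eqref{eq:ext} lie in $\ker(1+\Psi)$, so they are primitive in the tensor algebra of $V$. Hence $v\mapsto v\ot1+1\ot v$ extends to a coassociative $U_\A$-linear algebra homomorphism $\s\colon\Lambda\to\Lambda\ot\Lambda$. Thus \eqref{r:assoc}, \eqref{r:bialg} and \eqref{r:zero} hold.

Let $\xi_{i,p}\in\Lambda^{\ot r}$ be $v_p$ placed in slot $i$, and order the indices $(i,p)$ lexicographically. The \emph{standard monomials}, namely the products of $\xi$'s with strictly increasing indices, form a basis. A word in the $\xi$'s is \emph{higher} than another of the same length if it has more copies of the first letter whose multiplicities in the two words differ. This comparison is preserved when the same letters are added to both words.

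By \eqref{eq:tri} and \eqref{eq:ext}, $\xi_{i,p}^2=0$, and exchanging two adjacent distinct letters multiplies a word by a unit, modulo lower words. By induction we obtain the following.

\begin{lem}\label{lem:lead}
A word with distinct letters is a unit times the standard monomial on those letters, plus lower standard monomials. A word with a repeated letter is a combination of lower standard monomials.\qed
\end{lem}

Say that $Y$ has \emph{leading term} $W$ if $Y$ is a unit times the standard monomial $W$, plus lower ones. If the leading terms of $Y$ and $Z$ have no letter in common, then the leading term of $YZ$ is the standard monomial on the union of their letters.

\begin{lem}\label{lem:dual}
Splitting into single strands, $\iota\colon\Lambda^k\to V^{\ot k}$, is a split injection of $\A$-modules. The $\Lambda^k$ have symmetric self-dualities for which $\s_{a,b}=\m_{b,a}^*$.
\end{lem}

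\begin{proof}
For $p_1<\dots<p_k$, the vector $\iota(v_{p_1}\cdots v_{p_k})$ is the part of $\prod_\nu\sum_i\xi_{i,p_\nu}$ with one letter in each slot. The unique highest word here is $v_{p_1}\ot\cdots\ot v_{p_k}$, with coefficient $1$. So Lemma \ref{lem:lead} gives the first claim.

Let $\pi\colon V^{\ot k}\to\Lambda^k$ be the product. Then $\iota\pi$ is the sum over $w\in\mathfrak S_k$ of $(-q)^{\ell(w)}$ times the positive braid lifting $w$. This sum is invariant under rotation. Writing $\langle\,,\rangle$ for nested caps on $V^{\ot k}$, we may therefore define
\[
\cap_k(\pi y\ot\pi y')=\langle y,\iota\pi y'\rangle=\langle\iota\pi y,y'\rangle .
\]
This pairing is symmetric because $\langle\,,\rangle$ is. It is perfect because $\iota$ stays injective modulo every maximal ideal of $\A$. By construction $\pi^*=\iota$. Rotating $\m(\pi\ot\pi)=\pi$ gives $(\iota\ot\iota)\m^*=\iota=(\iota\ot\iota)\s$, so $\m^*=\s$.
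\end{proof}

Put $\{k\}=1+q^2+\dots+q^{2k-2}=q^{k-1}[k]$ and $\omega=\sum_{j=1}^n(-q)^{j-1}v_jv_{\bar j}$.

\begin{lem}\label{lem:omega}
The element $\omega$ is invariant and central in $\Lambda$, and $\s_{1,1}\omega=\cup_1$. Moreover,
\begin{equation}\label{eq:tau}
\tau_k:=\frac{\omega^k}{\{1\}\cdots\{k\}}=\sum_{i_1<\dots<i_k\le n}(-q)^{i_1+\dots+i_k-k}\,v_{i_1}\cdots v_{i_k}v_{\overline{i_k}}\cdots v_{\overline{i_1}}\ \in\Lambda^{2k}.
\end{equation}
\end{lem}

\begin{proof}
For $i<n$ we have $F_i(v_iv_{\bar i})=q\,v_{i+1}v_{\bar i}$ and $F_i(v_{i+1}v_{\overline{i+1}})=v_{i+1}v_{\bar i}$. All other $F_i(v_jv_{\bar j})$ vanish. So $\omega$ is a weight zero vector killed by every $F_i$, and is invariant. The coefficient of $v_1\ot v_{\bar1}$ in $\s_{1,1}\omega$ is $1$, so $\s_{1,1}\omega=\cup_1$.

Let $\omega_i$ be the part of $\omega$ with $j\ge i$. By \eqref{eq:ext}, $\omega_{i+1}v_i=q^2v_i\omega_{i+1}$ and $v_{\bar i}\omega_{i+1}=q^2\omega_{i+1}v_{\bar i}$. Also $(-q)^{i-1}v_iv_{\bar i}v_i=(1-q^2)v_i\omega_{i+1}$. Hence $\omega_iv_i=v_i\omega_{i+1}$. For $i=1$ this says that $\omega v_1=v_1\omega$. Since $v_1$ generates $V$, the element $\omega$ is central. Induction on $k$ now gives
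\[
\omega_i^k=\omega_{i+1}^k+(-q)^{i-1}\{k\}\,v_i\,\omega_{i+1}^{k-1}v_{\bar i},
\]
and \eqref{eq:tau} follows by descending induction on $i$.
\end{proof}

\begin{prop}\label{prop:functor}
The maps $\m$ and the vectors \eqref{eq:tau} define a ribbon functor $\Phi\colon\Web_\A\to\ERep_\A$.
\end{prop}

\begin{proof}
Lemma \ref{lem:omega} gives \eqref{r:slide} and \eqref{r:prod}, so \S\ref{ss:alg} applies in $\ERep_\A$. Three relations remain. Morphism spaces in $\ERep_\A$ are torsion-free, so we may cancel nonzero scalars.

For $Y\in P_r$, let $DY\in P_{r+1}$ be the part of $\Sp_1Y$ of degree one in slot $1$. By Lemma \ref{lem:dual}, $D$ is injective on elements of positive degree in slot $1$. It satisfies $D(YZ)=D(Y)Z^++Y^+D(Z)$, where $+$ denotes insertion of an empty first slot. We have $\Sp_1\omega=x_{11}+x_{12}+x_{22}$ and $x_{22}x_{12}=q^2x_{12}x_{22}$, so
\begin{equation}\label{eq:Dtau}
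D\tau_k=x_{12}x_{22}^{(k-1)}=q^{-2(k-1)}x_{22}^{(k-1)}x_{12}.
\end{equation}

In $P_3$, write $y=x_{12}$, $y'=x_{13}$, $A_s=x_{22}^{(s)}$, $X_u=x_{23}^{(u)}$ and $B_t=x_{33}^{(t)}$. Terms with a negative index are zero. By \eqref{eq:Dtau} and Lemma \ref{lem:chords}(3), the map $D\colon P_2\to P_3$ satisfies
\begin{equation}\label{eq:Dgen}
Dx_{11}^{(s)}=yA_{s-1},\qquad Dx_{12}^{(u)}=q^{-2(u-1)}X_{u-1}y',\qquad Dx_{22}^{(t)}=0 .
\end{equation}
Apply $D$ to $x_{12}^{(u)}x_{11}=q^{2u}x_{11}x_{12}^{(u)}$, and use $X_{u-1}y'A_1=q^{2(u-1)}A_1X_{u-1}y'$. This gives
\begin{equation}\label{eq:key}
X_uy=q^{2u}yX_u+(q^2-1)A_1X_{u-1}y' .
\end{equation}

\emph{Relation \eqref{r:split}.} We prove \eqref{eq:tagsplit} by induction on $k$. Its two sides agree in degree zero in slot $1$, so it suffices to compare their images under $D$. All sums below are over $s+u+t=k-1$. By \eqref{eq:Dgen}, the right side is sent to
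\begin{equation}\label{eq:DRHS}
\sum\Bigl(q^{2(s+1)t}\,yA_sX_uB_t+q^{2st-2u}A_sX_uy'B_t\Bigr).
\end{equation}
By coassociativity, \eqref{eq:Dtau} and induction, the left side is sent to
\[
\Sp_2D\tau_k=q^{-2(k-1)}\sum q^{2st}A_sX_uB_t\,(y+y').
\]
Lemma \ref{lem:chords}(1), \eqref{eq:key} and \eqref{r:prod} give
\[
A_sX_uB_t(y+y')=q^{2s+2u+4t}yA_sX_uB_t+q^{4t}(q^{2s+2}-1)A_{s+1}X_{u-1}y'B_t+q^{2t}A_sX_uy'B_t .
\]
So $yA_sX_uB_t$ appears with coefficient $q^{2(s+1)t}$, and $A_sX_uy'B_t$ appears with coefficient
\[
q^{-2(s+u+t)}\bigl(q^{2(s-1)t+4t}(q^{2s}-1)+q^{2st+2t}\bigr)=q^{2st-2u}.
\]
This agrees with \eqref{eq:DRHS}.

\emph{Relation \eqref{r:lolli}.} Put $z=q^{2n+2}$, so that $\Psi\cup_1=z\cup_1$. By \eqref{r:bialg}, $D(\m_{k,k}\cup_k)$ is a sum of two webs, according to which leg of the cup the $1$-labeled strand is split from. The left leg contributes $q^{-2(k-1)}\Mg_2(X_{k-1}y')$, by \eqref{eq:Dgen}.

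For the right leg, the split turns $\cup_k$ into $\cup_1$ nested inside $\cup_{k-1}$. The right end of $\cup_1$ is then carried to the far left by $\Psi$. It first crosses the left end of $\cup_1$, which contributes $z$, and then crosses the left end of $\cup_{k-1}$. The result is $zq^{-2(k-1)}\Mg_2(X_{k-1}y)$.

Assume \eqref{r:lolli} for smaller $k$. By \eqref{eq:merge} and \eqref{eq:Dtau},
\begin{gather*}
\Mg_2(X_{k-1}y')=q^{2(k-1)}c_{k-1}D\tau_k,\qquad \Mg_2(yX_{k-1})=c_{k-1}D\tau_k,\\
\Mg_2(A_1X_{k-2}y')=q^{2(k-1)}\{k-1\}c_{k-2}D\tau_k .
\end{gather*}
Using \eqref{eq:key} and the injectivity of $D$, we find
\[
\m_{k,k}\cup_k=\bigl((1+z)c_{k-1}+z(q^{2k-2}-1)c_{k-2}\bigr)\tau_k .
\]
The coefficient is $c_k$. Indeed, $c_k$ is the Rogers--Szeg\H o polynomial in $z$ with base $q^2$, and this is its three-term recurrence \cite[Ch.~3]{Andr}.

\emph{Relation \eqref{r:bell}.} Put $d_k=\tau_k^*\tau_k$. Rotating $\s_{1,1}\tau_1=\cup_1$ gives $\tau_1^*\m_{1,1}=\cap_1$. So $c_1d_1=\cap_1\cup_1$, and $d_1=-q^{-n-1}[n]$ by \eqref{eq:circle}. Next, \eqref{r:split} with $a=2$ gives
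\[
\f^{(1)}\tau_k=\bigl(q^{2k-2}d_1+\{k-1\}\bigr)\tau_{k-1}=-q^{k-n-2}[n-k+1]\,\tau_{k-1}.
\]
Since $\{k\}d_k=\tau_k^*\e^{(1)}\tau_{k-1}=\tau_{k-1}^*\f^{(1)}\tau_k$, we obtain $[k]d_k=-q^{-n-1}[n-k+1]d_{k-1}$. This proves \eqref{r:bell}.
\end{proof}

Base change gives the functor $\Phi_R$, which is essentially surjective by definition.

\subsection{Fullness and light ladders}\label{ss:full}

Put $u_h=v_1\cdots v_h$. For $0\le h,h'\le g\le n$, put $b=2g-h-h'$ and define
\[
L(h,g,h')=\s_{h,b}\,\e^{(g-h')}\colon h'\to h\ot b,\qquad
w(h,g,h')=v_{h+1}\cdots v_g\,v_{\bar g}\cdots v_{\overline{h'+1}}\in\Lambda^b .
\]
We omit $\Phi$ from the notation in this subsection.

\begin{lem}\label{lem:rung}
Let $y\in\Lambda^{h'}$ and $w\in\Lambda^b$ be standard monomials, with $w$ equal to or higher than $w_0=w(h,g,h')$. The coefficient of $u_h\ot w$ in $L(h,g,h')y$ is a unit if $y=u_{h'}$ and $w=w_0$. Otherwise it is zero.
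\end{lem}

\begin{proof}
For a standard monomial $W=v_{p_1}\cdots v_{p_k}$, expand $\s(W)=\prod_\nu(\xi_{1,p_\nu}+\xi_{2,p_\nu})$. The monomial $u_h$ is the highest one of degree $h$. So, by Lemma \ref{lem:lead}, $u_h\ot w$ occurs in $\s(W)$ only if $W$ is the word $u_hw$, and then with coefficient $1$.

We may therefore assume that $w$ contains none of $v_1,\dots,v_h$. We need the coefficient of $u_hw$ in $y\tau_t$, where $t=g-h'$. Suppose that it is nonzero. Since $w$ is not lower than $w_0$, the monomial $u_hw$ consists of $v_1,\dots,v_g$ and $t$ further letters. It has the same weight as $y$, so the first $g$ coordinates of its weight sum to at most $h'=g-t$. Hence all $t$ further letters lie among $v_{\bar g},\dots,v_{\bar1}$. The highest such choice gives $w_0$, so $w=w_0$. The weight is then $\varpi_{h'}$, which forces $y=u_{h'}$.

Finally, $u_{h'}v_i=0$ for $i\le h'$. So \eqref{eq:tau} shows that $u_hw_0$ has a unit coefficient in $u_{h'}\tau_t$.
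\end{proof}

\begin{prop}\label{prop:full}
There are webs $L_{\mathbf t}\in\Hom_{\Web_\A}(0,a_1\ot\cdots\ot a_r)$, indexed by $\mathbf t\in\Osc(\ba)$, whose images form a basis of $\Hom_{U_R}(R,\Lambda_R^\ba)$ for every $R$.
\end{prop}

\begin{proof}
Fix $\mathbf t=(\mu^\bullet,\lambda^\bullet)$ and a column index $c$. Let $h_i$ and $g_i$ be the heights of column $c$ in $\mu^i$ and $\lambda^i$. Put $L_i=L(h_{i-1},g_i,h_i)$ and $w_i=w(h_{i-1},g_i,h_i)$. For $j\le r$, consider
\[
C_j=(L_1\ot\id)\cdots(L_{j-1}\ot\id)\,L_j .
\]
We claim the following for a standard monomial $y\in\Lambda^{h_j}$. No monomial higher than $w_1\ot\cdots\ot w_j$ occurs in $C_jy$. That monomial itself occurs only if $y=u_{h_j}$, and then with a unit coefficient.

Indeed, $C_j=(C_{j-1}\ot\id)L_j$. By induction, a monomial at least this high must begin with $w_1\ot\cdots\ot w_{j-1}$, and must arise from a term $u_{h_{j-1}}\ot w$ of $L_jy$. Lemma \ref{lem:rung} then gives the claim. As $h_r=0$, we obtain an element $C_r\in P_r$ with leading term $w_1\ot\cdots\ot w_r$.

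Let $L_{\mathbf t}$ be the product in $P_r$ of these elements, over all columns $c$ in order. The letters of $w_i$ are the $v_p$ with $(p,c)\in\lambda^i/\mu^{i-1}$ and the $v_{\bar p}$ with $(p,c)\in\lambda^i/\mu^i$. A vertical strip has at most one box in each row, so different columns use different letters. Hence $L_{\mathbf t}$ has a leading term whose $i$th slot records the rows of $\lambda^i/\mu^{i-1}$ and of $\lambda^i/\mu^i$. This leading term determines $\mathbf t$.

It follows that the $L_{\mathbf t}$ form a basis of an $\A$-module summand $K$ of the zero weight space of $\Lambda^\ba$. Write that weight space as $K\oplus K'$. Let $\phi$ be the map on it whose components are the divided powers $E_i^{(s)}$ and $F_i^{(s)}$ with $s\ge1$. This is a map between free $\A$-modules of finite rank, and $\ker(R\ot\phi)=\Hom_{U_R}(R,\Lambda_R^\ba)$. We have $\phi(K)=0$. By Lemma \ref{lem:upper}, $\phi|_{K'}$ is injective modulo every maximal ideal of $\A$, so it is split injective. Therefore $\ker(R\ot\phi)=R\ot K$ for all $R$.
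\end{proof}

\subsection{Straightening chord webs}\label{ss:straight}

We now work in $\Web_\A$. For homogeneous elements built from chord webs of a given length, $\equiv$ denotes equality modulo the span of strictly shorter chord webs of the same degree. Length is additive, so such congruences may be multiplied by chord webs.

\begin{lem}\label{lem:splitting}
Let $Y$ be a reduced chord web with graph $G$. Split one or more of its slots into blocks of consecutive slots. The result is a sum over the graphs $G'$ that become $G$ when each block is collapsed to a point. Each $G'$ contributes one term, which is a unit times a reduced chord web with graph $G'$.
\end{lem}

\begin{proof}
It suffices to treat one map $\Sp_i$. For a single chord, the statement is Lemma \ref{lem:chords}(3) or \eqref{eq:tagsplit}, with empty slots inserted. The general case follows because $\Sp_i$ is a homomorphism and distinct edges of $G$ have distinct lifts.
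\end{proof}

\begin{lem}\label{lem:commute}
For distinct edges $\gamma,\gamma'$ we have $x_\gamma^{(k)}x_{\gamma'}^{(l)}\equiv\varepsilon\,x_{\gamma'}^{(l)}x_\gamma^{(k)}$ for some unit $\varepsilon$. For any edge $\gamma$ we have $x_\gamma^{(k)}x_\gamma^{(l)}\equiv q^{kl}\qb{k+l}{k}x_\gamma^{(k+l)}$.
\end{lem}

\begin{proof}
If $\gamma$ and $\gamma'$ do not cross, use Lemma \ref{lem:chords}(2). Otherwise we may take $\gamma=(i,j)$ and $\gamma'=(i',j')$ with $i\le i'\le j\le j'$. Then $G=k\gamma+l\gamma'$ is a clique.

Suppose that $j<j'$. Start from the identity $x_{12}^{(l)}x_{11}^{(k)}=q^{2kl}x_{11}^{(k)}x_{12}^{(l)}$ in $P_2$. Split its two slots into the blocks $\{1,\dots,j\}$ and $\{j+1,\dots,r\}$, and take the component whose degree is that of $G$. By Lemma \ref{lem:splitting}, both sides become combinations of chord webs. In each term, $x_{11}^{(k)}$ supplies the edges inside the first block, and $x_{12}^{(l)}$ supplies the edges between the blocks. So the graph $G$ occurs exactly once on each side. It occurs as a unit times $x_{\gamma'}^{(l)}x_\gamma^{(k)}$ on the left, and as a unit times $x_\gamma^{(k)}x_{\gamma'}^{(l)}$ on the right. All other terms are shorter, by Lemma \ref{lem:clique}.

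If $j=j'$, then $i<i'$. Apply the same argument to $x_{22}^{(l)}x_{12}^{(k)}=q^{2kl}x_{12}^{(k)}x_{22}^{(l)}$, with the blocks $\{1,\dots,i\}$ and $\{i+1,\dots,r\}$.

For a loop $\gamma$, the second statement is \eqref{r:prod}. Otherwise apply $\Sp_1$ to \eqref{r:prod} and take the component of degree $(k+l,k+l)$. By \eqref{eq:tagsplit}, the only terms without loops are $x_{12}^{(k)}x_{12}^{(l)}$ and $q^{kl}\qb{k+l}{k}x_{12}^{(k+l)}$. Insert empty slots to move $(1,2)$ to $\gamma$, and apply Lemma \ref{lem:clique}.
\end{proof}

Let $I_r\subseteq P_r$ be the subalgebra spanned by chord webs. There are finitely many graphs of each degree, so we may argue by induction on length. Lemma \ref{lem:commute} then gives the following.

\begin{cor}\label{cor:pbw}
Choose one reduced chord web $x^G$ for each graph $G$. Every chord web with graph $G$ is congruent to a multiple of $x^G$, and to a unit multiple if it is reduced. The $x^G$ span $I_r$.\qed
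\end{cor}

\subsection{Chord webs span}\label{ss:span}

\begin{lem}\label{lem:gen}
Each crossing $\beta_{a,b}$ lies in the linear monoidal subcategory generated by merges and splits. As a linear monoidal category, $\Web_\A$ is generated by merges, splits, the $\tau_k$ and the $\tau_k^*$.
\end{lem}

\begin{proof}
Take $(c,d)=(b,a)$ in \eqref{r:bialg}. One term is $(-q)^{ab}\beta_{a,b}$, and the others involve thinner crossings. Take $a=b$ in \eqref{r:split}. One term is $\cup_a$, and the others involve thinner cups. By induction we obtain all $\beta_{a,b}$ and all cups, and by rotation all caps. Inverse crossings and twists are built from these.
\end{proof}

\begin{lem}\label{lem:ftau}
For $0\le t\le k$ we have $\f^{(t)}\tau_k\in\A\,\tau_{k-t}$.
\end{lem}

\begin{proof}
We use induction on $k$. The case $t=k$ is \eqref{r:bell}. For $t<k$, relation \eqref{r:split} gives
\[
\f^{(t)}\tau_k=(\tau_t^*\ot\id)\,\s_{2t,2k-2t}\,\tau_k=\sum q^{2ss'}(\tau_t^*\e^{(s)}\ot\e^{(s')})\cup_{2t-2s}=\sum q^{2ss'}\e^{(s')}\f^{(s)}\tau_t ,
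\]
where $s'=k-2t+s$. Now apply the inductive hypothesis and \eqref{r:prod}.
\end{proof}

\begin{prop}\label{prop:span}
We have $I_r=P_r$ for all $r\ge0$.
\end{prop}

\begin{proof}
The family $(I_r)$ contains the empty web, and is stable under inserting and deleting empty slots. By Lemma \ref{lem:gen}, it suffices to show that it is stable under composing with each of four kinds of generator, in any position.

\emph{Splits and tags.} Stability under $\Sp_i$ follows from Lemma \ref{lem:splitting}. Up to a power of $q$, creating a tag amounts to inserting an empty slot $i$ and multiplying by $x_{ii}^{(k)}$.

\emph{Merges.} By Corollary \ref{cor:pbw}, $I_r$ is spanned by products $Yx_{i,i+1}^{(k)}Z$, where $Y$ is a chord web with no edge at $i+1$ and $Z$ is one with no edge at $i$. By \eqref{eq:merge} and \eqref{r:lolli},
\[
\Mg_i\bigl(Yx_{i,i+1}^{(k)}Z\bigr)=c_k\,\Mg_i(Y)\,x_{ii}^{(k)}\,\Mg_i(Z).
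\]
Here $\Mg_i(Y)$ and $\Mg_i(Z)$ are chord webs, since each is obtained by deleting an empty slot.

\emph{Rotated tags.} By the previous steps and Lemma \ref{lem:gen}, the family is stable under the crossings $\beta_{a,b}$. By naturality of the braiding, it is therefore enough to apply $\tau_k^*$ in the last slot. By Corollary \ref{cor:pbw}, $I_r$ is spanned by products $YZ$, where $Y$ is a chord web with no edge at $r$ and
\[
Z=x_{r-1,r}^{(b_{r-1})}\cdots x_{1,r}^{(b_1)}\,x_{rr}^{(t)} .
\]
Put $b=\sum b_i$, so that $b+2t=2k$, and let $\s_\bb$ split $b$ into $b_1\ot\cdots\ot b_{r-1}$. Iterating Lemma \ref{lem:chords}(3) shows that $Z$ is a unit times $(\s_\bb\ot\e^{(t)})\cup_b$. The last slot of $Z$ crosses nothing in the product $YZ$. So applying $\tau_k^*$ to it gives a unit times $Y\cdot(\s_\bb\f^{(t)}\tau_k)$. By Lemma \ref{lem:ftau} this is a multiple of $Y\cdot(\s_\bb\tau_{k-t})$, which lies in $I_{r-1}$ by Lemma \ref{lem:splitting}.
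\end{proof}

\subsection{Pattern avoidance}\label{ss:avoid}

\begin{prop}\label{prop:avoid}
The $x^G$ with $G$ an $(n+1)$-avoiding graph span $P_r$.
\end{prop}

\begin{proof}
Suppose that $G$ contains a clique with $n+1$ edges. Enlarge it to a clique $C$ by including all copies in $G$ of each of its edges. Then $G=C+G'$, where $C$ and $G'$ have no edge in common, and $C$ has $k>n$ edges.

Split the identity $\tau_k=0$ into $r$ slots, and take the component whose degree is that of $C$. Lemmas \ref{lem:splitting} and \ref{lem:clique} and Corollary \ref{cor:pbw} give $x^C\equiv0$. The product $x^Cx^{G'}$ is reduced, so it is congruent to a unit times $x^G$. Hence $x^G\equiv0$. We conclude by induction on length, using Corollary \ref{cor:pbw} and Proposition \ref{prop:span}.
\end{proof}

The next lemma is a variant of correspondences due to Sundaram \cite{Sun} and Krattenthaler \cite{Kra}. We include a proof, which uses standard facts about tableaux \cite[Chs.~1--3 and App.~A.2]{Ful}.

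\begin{lem}\label{lem:count}
There are at most $|\Osc(\ba)|$ graphs of degree $\ba$ that are $(n+1)$-avoiding.
\end{lem}

\begin{proof}
Given such a graph, let $R_i$ be the weakly increasing word with one letter $-j$ for each edge $(i,j)$. Put $T_0=\emptyset$. Let $T_i'=R_i\cdot T_{i-1}$ be the plactic product, and obtain $T_i$ from $T_i'$ by erasing the letters $-i$, which are the largest possible letters in it. Then $T_r=\emptyset$. The shape of $T_i'$ exceeds those of $T_{i-1}$ and $T_i$ by horizontal strips, whose sizes add up to $a_i$.

Erasing largest letters respects Knuth equivalence. So $T_i'$ is the tableau of the word $R_iR_{i-1}\cdots R_1$ with all letters greater than $-i$ deleted. A weakly increasing subword of this word corresponds to edges $(i_\nu,j_\nu)$ with $i\ge i_1\ge i_2\ge\cdots$ and $j_1\ge j_2\ge\dots\ge i$. These edges form a clique. By Schensted's theorem, $T_i'$ has at most $n$ columns. The transposed shapes of the $T_i$ and $T_i'$ therefore form an element of $\Osc(\ba)$.

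This element determines the graph. We recover $T_i'$ from $T_i$ by filling the extra boxes with $-i$. We then recover $R_i$ and $T_{i-1}$ from $T_i'$ and the shape of $T_{i-1}$, by reverse column insertion.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By duality it suffices to consider morphisms out of the unit object. Put $N=|\Osc(\ba)|$. By Proposition \ref{prop:full}, the map
\[
\Phi_R\colon\Hom_{\Web_R}(0,a_1\ot\cdots\ot a_r)\to\Hom_{U_R}(R,\Lambda_R^\ba)
\]
is onto a free module of rank $N$. By Proposition \ref{prop:avoid} and Lemma \ref{lem:count}, its domain is spanned by the $x^G$ with $G$ an $(n+1)$-avoiding graph of degree $\ba$, and there are at most $N$ of these. Over a commutative ring, a spanning set of at most $N$ elements in a free module of rank $N$ is a basis. Hence the $x^G$ map to a basis, and $\Phi_R$ is bijective on this morphism space.
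\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tilt}]
Every object of $\ERep_\F$ is tilting. If a partition $\mu$ with at most $n$ rows has columns of heights $a_1,\dots,a_r$, then $\Lambda^\ba_\F$ has highest weight $\mu$. So it has the indecomposable tilting module of highest weight $\mu$ as a summand.
\end{proof}

\subsection{Two consequences}\label{ss:conseq}

The \emph{quantized Brauer category} $\mathbf{Br}_R$ is the $R$-linear category of unoriented framed tangles, modulo
\[
\beta^{-1}-\beta=(q-q^{-1})(\id-\cup\cap),\qquad\beta\cup=-q^{2n+1}\cup,\qquad\cap\cup=1-[2n+1].
\]
It acts on the tensor powers of $V_R$. Over $\Q(q)$, a generator of the kernel of the corresponding algebra action was found by Hu--Xiao \cite{HX} and made explicit by Dipper--Hu--Stoll \cite{DHS}. An integral presentation of the image category is left open in \cite[\S4]{BERT}.

For a perfect matching $M$, let $\mathrm{cr}(M)$ and $\mathrm{ne}(M)$ count its crossing and nested pairs of chords. Let $D_M$ be a diagram of $M$ with the least number of crossings, in which a chord with smaller left endpoint always passes over.

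\begin{cor}\label{cor:pf}
For every $R$, the functor from $\mathbf{Br}_R$ to $U_R$-modules is full. Its kernel is the tensor ideal generated by
\[
\mathrm{Pf}=\sum_M(-q)^{\mathrm{cr}(M)+2\,\mathrm{ne}(M)}D_M ,
\]
where $M$ runs over the perfect matchings of $2n+2$ points.
\end{cor}

\begin{proof}
Let $M$ have chords $(i_\nu,j_\nu)$ with $i_1<i_2<\cdots$. The product $x_{i_1j_1}x_{i_2j_2}\cdots$ equals $(-q)^{\mathrm{cr}(M)+2\mathrm{ne}(M)}D_M$. Iterating \eqref{eq:Dtau} therefore shows that $\mathrm{Pf}$ acts as $\iota(\tau_{n+1})=0$. By Theorem \ref{thm:main}, the $D_M$ with $M$ an $(n+1)$-avoiding matching map to a basis. It remains to show that they span $\mathbf{Br}_R/(\mathrm{Pf})$.

We follow \cite[\S5.7]{BERT}. Modulo diagrams with fewer crossings, the skein relation allows us to change crossings. So a diagram with $c$ crossings is a combination of the $D_M$ with $\mathrm{cr}(M)\le c$, and any two minimal diagrams of one matching agree modulo diagrams with fewer crossings \cite{MW}. Suppose that $M$ has $n+1$ pairwise crossing chords. It then has a minimal diagram in which their mutual crossings lie in a small disk missed by the other chords. The element $\mathrm{Pf}$ has just one term with $\binom{n+1}2$ crossings, and its coefficient is a unit. Applying $\mathrm{Pf}=0$ in the small disk rewrites $D_M$ using fewer crossings, and we conclude by induction.
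\end{proof}

The last statement was announced in \cite[\S3.2]{BERT}. Our proof uses the spanning argument of that paper.

\begin{cor}
Let $R$ be a commutative algebra over $\Bbbk=\A[1/[n]!]$. The category defined over $R$ by the presentation \cite[Definition 1.1]{BERT} embeds fully faithfully in $U_R$-modules. When $R$ is a field, the object $k$ is sent to the Weyl module of highest weight $\varpi_k$.
\end{cor}

\begin{proof}
In \cite[\S5.2 and \S\S5.4--5.7]{BERT}, two facts are derived from the relations, dividing only by $[1],\dots,[n]$. They therefore hold over $\Bbbk$. First, $k$ is a retract of $1^{\ot k}$. Second, the morphisms between powers of $1$ are spanned by diagrams built from cups, caps and a quadrivalent vertex $X$, one for each $(n+1)$-avoiding matching.

The functor of \cite[\S5.1]{BERT} over $\C(q)$ may be normalized to send the cup to $\cup_1$. It sends $X$ to $q^{-1}\id+q\cup_1\cap_1-\beta$, which preserves $V_\Bbbk\ot V_\Bbbk$. So on powers of $1$ the functor is defined over $\Bbbk$, and hence over $R$. There it is full, by Corollary \ref{cor:pf}. It is faithful because the spanning set has as many elements as the rank in Theorem \ref{thm:main}.

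The functor extends to retracts, and remains fully faithful. Over a field, the image of $k$ is a tilting module with character $\chi_{\varpi_k}$, so it is the Weyl module.
\end{proof}

\end{document}
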